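# A short proof of Nowik's theorem on order one invariants of spherical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowik proved that a labelled count of double points and regions is a universal order one invariant of spherical curves. We give a shorter proof that needs no figures and no case-by-case list of singular curves. The idea is to send a multiple point to infinity and use the *real* turning numbers of its loops as coordinates. The triple points with a given total turning number then form one tiled plane, and the algebra reduces to a third-difference equation. The solutions of that equation give Nowik's four linear relations.

## 1. The theorem

A *curve* is a smooth immersion $c:S^1\to S^2$, with both manifolds oriented. Let $\mathcal C_m$ be the space of curves whose multiple points are transverse double points, apart from exactly $m$ *singular points*. A singular point is either a first order tangency of two strands or a triple point of three pairwise transverse strands. Each singular point has two resolutions.

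An *invariant* is a locally constant map $f:\mathcal C_0\to W$, where $W$ is a $\mathbb Q$-vector space. Its *jump* at a curve in $\mathcal C_1$ is the difference of its values on the two resolutions. The invariant has *order one* if, for every curve in $\mathcal C_2$, the jump at one singular point does not depend on how the other is resolved. This condition does not depend on the signs chosen for jumps.

Let $c\in\mathcal C_0$. At a double point $v$, order the tangents $u_1,u_2$ so that they form a positive basis. Let $c_i$ be the loop of $c$ that leaves $v$ along $u_i$ and ends on first returning to $v$. Give each self-crossing of $c_i$ the sign of the basis formed by its two tangents, in the order visited. Let $a(v)$ and $b(v)$ be the sums of these signs for $c_1$ and $c_2$.

For a complementary region $R$, let $d(R)$ be minus the rotation number of $c$ in the oriented plane $S^2\setminus\{p\}$, where $p\in R$. Define
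$$F(c)=\sum_v X_{a(v),b(v)}+\sum_R Y_{d(R)}\ \in\ E,$$
where $E$ is the $\mathbb Q$-vector space with basis $X_{a,b},Y_d$ $(a,b,d\in\mathbb Z)$.

We keep Nowik's numbering for the following functionals on $E$. Here $n=a+b$, and values not listed are zero.

| | on $Y_d$ | on $X_{a,b}$ |
|---|---|---|
| $\psi_3$ | $d$, for $d$ odd | $-n$, for $n$ odd |
| $\psi_4$ | $d$, for $d$ even | $-n$, for $n$ even |
| $\psi_5$ | $1/d$, for $d$ odd | $\dfrac{4(a-b+1)-n^2}{n(n^2-4)}$, for $n$ odd |
| $\psi_6$ | $1$, for $d=0$ | $b-a-1$, for $n=0$; $\ \frac{a-b}2$, for $n=\pm2$ |

Let $K\subset E$ be their common kernel.

**Theorem** (Nowik [N1]). *The invariant $F$ has order one and takes values in $K$. For every order one invariant $f:\mathcal C_0\to W$ there is a unique linear map $\phi:K\to W$ with $f=\phi\circ F$.*

### Previous work and what is new

Arnold [A] introduced the order one invariants $J^\pm$ and $St$. The only proof of the theorem that I know is the original one [N1]. Nowik's planar analogue [N2] follows a similar plan and relies on a theorem of Kazarian.

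The proof in [N1] constructs an abstract universal invariant from seven families of symbols. It reads six families of relations from figures and reduces the symbols by a rewriting lemma. It ends with a change of basis, two inductions, and a verification of functionals given in advance.

What is new here is the proof. It also compares jumps, but with three simplifications.

1. One real vector $\theta$ replaces the seven families of symbols. All the labels we need follow from one perturbation rule.
2. Connectedness of a plane replaces the four families of triple point relations and the rewriting lemma. No index shifts are computed for these relations, and Arnold's coorientation is not used.
3. One recurrence gives both existence and uniqueness, and it *produces* $\psi_3,\dots,\psi_6$. No abstract universal invariant is needed.

Several ingredients have precedents. The two degenerations in Section 4 are standard [A] and also underlie Nowik's relations. A planar angle formula corresponding to Lemma 1(b) is [N2, Lemma 3.1], and the ordering of the tangency equations in Section 5 appears in [N2, §5]. Tchernov [T] also treats triple points without requiring transversality, for a coarser equivalence relation. We use no result from [N1], [N2] or [T].

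### Classical facts used

Angles are measured in full turns.

* **(A) General position** [A]. A generic regular homotopy passes through finitely many tangencies and triple points, one at a time. The same holds for collections of arcs fixed near their ends.
* **(B)** [S] Every spherical curve is regularly homotopic to the embedded circle $\Gamma_0$ or to the figure eight $\Gamma_1$.
* **(C) Whitney–Graustein theorem for arcs** [W, S]. Suppose two properly immersed arcs in a plane disc agree near their ends and have the same total turning. Then they are regularly homotopic in the disc, keeping neighbourhoods of the ends fixed.
* **(D) Whitney's formula** [W]. Suppose a generic immersion $\mathbb R\to\mathbb C$ agrees with a linear parametrization of a line outside a compact interval. Then its total clockwise turning is the sum of the signs of its self-crossings. (This is the closed-curve formula, applied after closing up with a large arc.)

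## 2. Turning numbers at a point

Regard $S^2$ as the Riemann sphere. Fix a curve $c$ and any point $p$, on the curve or not. Choose a Möbius coordinate $z=x+iy$ with $z(p)=0$ and with its pole off the curve. Along the curve put
$$\tau=\arg\frac{z^2}{\dot z}\in\mathbb R/\mathbb Z .$$

The plane $S^2\setminus\{p\}$ has coordinate $w=1/z$, and $z^2/\dot z=-1/\dot w$. So increments of $\tau$ measure the clockwise turning of $c$ in that plane, and they do not depend on the choice of $z$.

If $z(t_0)=0$, then $z^2/\dot z\sim(t-t_0)^2\dot z(t_0)$. So **$\tau$ extends continuously through each visit to $p$, where it equals the direction of the strand.**

Let $d(p)\in\mathbb Z$ be the total increment of $\tau$. For $p$ in a region $R$, this is $d(R)$.

Now suppose that $c$ visits $p$ exactly $m\ge1$ times, with tangents $u_1,\dots,u_m$ in the cyclic order of the visits. Let $\theta_i\in\mathbb R$ be the increment of $\tau$ from the $i$-th visit to the next, and put $\theta=(\theta_1,\dots,\theta_m)$. Then
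$$\sum_i\theta_i=d(p),\qquad \theta_i\equiv\arg u_{i+1}-\arg u_i \pmod 1. \tag{1}$$

Conversely, take any strands meeting only at $p$, and any $\theta$ satisfying these congruences. They are realized by a curve that is generic away from $p$. To see this, join the strands by generic arcs and add curls, each of which changes one $\theta_i$ by $\pm1$.

**Lemma 1.**

*(a) Perturb $c$ and $p$ slightly. Consider the increment of $\tau$ over the whole curve, or between two visits to $p$ that persist. Up to a small error, it gains $1$ for each intermediate strand that moves off $p$ leaving $p$ on its left, and loses $1$ for each that leaves $p$ on its right.*

*(b) At a transverse double point $v$ with $(u_1,u_2)$ positive, $a(v)=\lfloor\theta_1\rfloor$ and $a(v)+b(v)=d(v)$.*

*Proof.* (a) Away from $p$, the function $\tau=2\arg z-\arg\dot z$ depends continuously on the data. The same is true near a persisting visit, where $z=(t-t_0)g$ with $g\neq0$ and $\tau=\arg(g^2/\dot z)$.

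Along a short strand through $p$, the function $\tau$ is nearly constant. When the strand moves just off $p$, $\arg\dot z$ stays nearly constant along it. But $\arg z$ now gains about half a turn if $p$ is on the left, and loses about half a turn if $p$ is on the right.

(b) By (1), $\theta_1\in\mathbb Z+(0,\frac12)$. Rotate the incoming end of $c_1$ about $v$, by less than half a turn, until its direction is that of $u_1$. It does not pass the outgoing end, so the self-crossings of $c_1$ are unchanged. Meanwhile $\theta_1$ decreases to $\lfloor\theta_1\rfloor$.

After straightening near $v$, (D) applies to this loop in the plane $S^2\setminus\{v\}$ and gives $a(v)=\lfloor\theta_1\rfloor$. In the same way, $b(v)=\lceil\theta_2\rceil=d(v)-a(v)$. ∎

From now on write $X^n_a=X_{a,n-a}$. A double point $v$ thus contributes $X^{d(v)}_{\lfloor\theta_1\rfloor}$ to $F$.

## 3. The test values of $F$

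By (1), a tangency has $\theta=(r,n-r)$ with $n\in\mathbb Z$ and $r\in\frac12\mathbb Z$. Its strands point the same way exactly when $r\in\mathbb Z$. By renumbering the strands we may assume $r\ge n/2$. Choose the following curves in $\mathcal C_1$:

* for each such pair $(n,r)$, one curve $J_{n,r}$ with a tangency at which $\theta=(r,n-r)$;
* for each $k\in\mathbb Z$, one curve $S_k$ with a triple point at which $\theta=(\frac13,\frac13,k-\frac23)$.

The *test values* of an invariant are its values on $\Gamma_0,\Gamma_1$ and its jumps at all the $J_{n,r}$ and $S_k$. Jumps at tangencies are taken in the direction that creates double points. The direction at $S_k$ is fixed in the proof below.

Directly from the definition,
$$F(\Gamma_0)=Y_{-1}+Y_1,\qquad F(\Gamma_1)=X^0_0+Y_{-2}+Y_0+Y_2. \tag{2}$$

**Lemma 2.** *The invariant $F$ has order one. Its jump at $J_{n,r}$ is*
$$X^n_{\lfloor r\rfloor}+X^n_{\lfloor n-r\rfloor}+\begin{cases}2Y_n,& r\in\mathbb Z,\\ Y_{n-2}+Y_{n+2},& r\notin\mathbb Z.\end{cases} \tag{3}$$
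*Its jump at $S_k$ is $T_k^--T_k^+$, where for $\sigma=\pm1$*
$$T_k^\sigma=2X_0^{k+\sigma}+X_{k-1}^{k+\sigma}+Y_{k+3\sigma}. \tag{4}$$

*Proof.* By Lemma 1, labels away from a singular point are the same in its two resolutions. So only local changes contribute to the jump. At a tangency, two double points and a bigon are born, and the region between the strands, which is a disc, is cut in two. At a triple point, a small triangle and its vertices are replaced by another.

By Lemma 1, the labels involved are determined by the local picture and by $\theta$. Resolving a second singular point changes neither of these. Hence $F$ has order one.

For $J_{n,r}$, both new double points have $d=n$. At one of them $(u_1,u_2)$ is positive, so $\theta_1$ is slightly greater than $r$. At the other $(u_2,u_1)$ is positive, so $\theta_2$ is slightly greater than $n-r$. This gives the $X$-terms.

If the strands point the same way, the bigon and the cut region each lie to the left of one strand and to the right of the other. Otherwise one lies to the left of both strands and the other to the right of both. Lemma 1(a) gives the $Y$-terms.

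For $S_k$, the direction $u_{i+1}$ is $u_i$ rotated by a third of a turn. So the small triangle lies to the left of all three strands in one resolution ($\sigma=1$), and to their right in the other ($\sigma=-1$). We take the jump from the first to the second.

The triangle has label $k+3\sigma$. The crossing of strands $i$ and $i+1$ lies on the same side of the remaining strand as the triangle, so it has $d=k+\sigma$. As $(u_i,u_{i+1})$ is positive, it has $a=\lfloor\theta_i\rfloor$. These three values are $0,0,k-1$. ∎

## 4. Test values determine an invariant

**Lemma 3.** *An order one invariant $f$ whose test values vanish is zero.*

*Proof.* By (A) and (B), it suffices to show that all jumps of $f$ vanish.

**Step 1. Up to sign, a jump depends only on $\theta$ and, for a tangency, on which side of strand 1 strand 2 lies.**

Take two curves in $\mathcal C_1$ with the same such data. Rotate one so that their singular points $p$ and directions $u_1$ agree. By (1), all their directions at $p$ then agree.

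Deform each curve within $\mathcal C_1$, keeping $p$ and these directions, so that near $p$ its strands are straight (for a triple point) or are $y=0$ and $y=\pm x^2$ (for a tangency). After reparametrizing, the two curves coincide in a small round disc $U$ about $p$.

Corresponding arcs outside $U$ have the same ends. They also have the same total turning in the plane $S^2\setminus\{p\}$, because the vectors $\theta$ agree. By (C), they are regularly homotopic in the disc $S^2\setminus U$.

By (A), we may assume that this homotopy stays in $\mathcal C_1$ except for finitely many passages through $\mathcal C_2$. The jump at $p$ is unchanged at each passage, because $f$ has order one.

**Step 2. All jumps at tangencies vanish.**

Realize $\theta=(r,n-r)$ by a curve whose strands at $p$ are $y=0$ and $y=x^3$, suitably oriented. Deform them near $p$ to
$$y=s,\qquad y=x^3-\lambda x,$$
and let $(\lambda,s)$ run around a small circle about the origin.

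This loop of curves meets exactly two singular curves, with tangencies at $x=\pm\sqrt{\lambda/3}$. Both have $\theta=(r,n-r)$, since their $\theta$ is close to this vector and has entries in $\frac12\mathbb Z$. The cubic lies above the line at one tangency and below it at the other.

By Step 1, one of the two jumps agrees up to sign with the jump at $J_{n,r}$, so it vanishes. The total change of $f$ around a loop is zero, so the other vanishes too. By Step 1, this covers all tangencies.

**Step 3. All jumps at triple points vanish.**

Fix $k\in\mathbb Z$. The lines $\theta_i\in\frac12\mathbb Z$ tile the plane $\theta_1+\theta_2+\theta_3=k$ by triangles. By (1) and its converse, the vectors $\theta$ of triple points with $d=k$ are exactly the points of the open tiles.

By Step 1, the jump up to sign is a function of $\theta$. It is locally constant, since slightly rotating the strands does not change the resolutions. Hence it is constant on each open tile.

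At the midpoint of an edge of the tiling, two strands are tangent and the third is perpendicular to them. Realize this $\theta$ with the strands $y=0$, $y=x^2$, $x=0$, suitably numbered and oriented. Deform them near $p$ to
$$y=0,\qquad y=x^2-\lambda,\qquad x=s,$$
and again let $(\lambda,s)$ run around a small circle about the origin.

The loop meets two tangencies, at $\lambda=0$, and two triple points, at $s=\pm\sqrt\lambda$. By Step 2, the jumps at the two triple points must cancel. The slopes of the parabola at these points have opposite signs. So, by (1) and continuity, their vectors $\theta$ lie in the two tiles adjacent to the edge.

Thus adjacent tiles have the same jump up to sign, and therefore all tiles do. The jump at $S_k$ is zero, so all these jumps are zero. ∎

## 5. Proof of the theorem

A linear map $\phi:E\to W$ is an arbitrary choice of vectors $\alpha^n_a=\phi(X^n_a)$ and $\beta_d=\phi(Y_d)$. By Lemma 2, $\phi\circ F$ has order one. We compute its test values.

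**Tangencies.** *Given $\beta$, any prescribed jumps at the $J_{n,r}$ are attained by exactly one choice of $\alpha$.*

To see this, fix $n$ and take the equations given by (3) in the order $r=\frac n2,\frac n2+\frac12,\frac n2+1,\dots$. The first determines $2\alpha^n_{\lfloor n/2\rfloor}$. At the later steps, alternately, $\lfloor r\rfloor$ rises by one or $\lfloor n-r\rfloor$ falls by one. So each equation determines one new unknown, and every unknown is reached.

When all the prescribed jumps are zero, the solution is
$$\alpha^n_a=\Big(a-\frac n2\Big)(\beta_{n-2}-2\beta_n+\beta_{n+2})-\beta_n. \tag{5}$$
Indeed, this choice annihilates (3), because $\lfloor r\rfloor+\lfloor n-r\rfloor-n$ is $0$ for $r\in\mathbb Z$ and $-1$ otherwise. Write $\phi_\beta$ for the linear map defined by $\beta$ and (5).

**The other test values of $\phi_\beta\circ F$.** Substituting (5) in (4) gives
$$\begin{aligned}
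2\phi_\beta(T_k^+)&=-(k+3)\beta_{k+3}+(2k+4)\beta_{k+1}-(k+5)\beta_{k-1},\\
2\phi_\beta(T_k^-)&=-(k-3)\beta_{k-3}+(2k-8)\beta_{k-1}-(k-1)\beta_{k+1}.
\end{aligned}$$
Put $H_d=d\,\beta_d$. Using also (2) and $\alpha^0_0=-\beta_0$, the test values at $\Gamma_0$, $\Gamma_1$ and $S_k$ are, respectively,
$$H_1-H_{-1},\qquad \tfrac12(H_2-H_{-2}),\qquad \tfrac12\big(H_{k+3}-3H_{k+1}+3H_{k-1}-H_{k-3}\big). \tag{6}$$

**Existence.** The values (6) can be prescribed arbitrarily. Set $H_{-2}=H_{-1}=H_0=H_3=0$, and choose $H_1,H_2$ to give the first two values. Solve the recurrence in both directions on each parity class. Then put $\beta_0=0$ and $\beta_d=H_d/d$ for $d\ne0$.

Now let $f$ have order one. Choose $\phi'$ so that $\phi'\circ F$ has the same jumps as $f$ at all the $J_{n,r}$. Then choose $\beta$ so that (6) gives the remaining test values of $f-\phi'\circ F$. By Lemma 3,
$$f=(\phi'+\phi_\beta)\circ F.$$

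**Image and uniqueness.** It remains to show that $F(\mathcal C_0)$ spans exactly $K$. A subspace is the common kernel of the functionals that annihilate it. So we determine all $\phi:E\to\mathbb Q$ with $\phi\circ F=0$.

By Lemma 3, these are exactly the $\phi_\beta$ for which all the values (6) vanish. The third differences vanish precisely when $H$ is a polynomial of degree at most two on each parity class. The conditions $H_1=H_{-1}$ and $H_2=H_{-2}$ remove the linear terms. The identity $H_0=0$ removes the constant term on the even class. Finally, $\beta_0$ is unconstrained.

The solutions $\beta$ therefore have the following basis, where values not listed are zero.

| $\beta_d$ | $\beta_{n-2}-2\beta_n+\beta_{n+2}$ | $\phi_\beta$ |
|---|---|---|
| $d$, for $d$ odd | $0$ | $\psi_3$ |
| $d$, for $d$ even | $0$ | $\psi_4$ |
| $1/d$, for $d$ odd | $\dfrac{8}{n(n^2-4)}$, for $n$ odd | $\psi_5$ |
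| $1$, for $d=0$ | $1,-2,1$, for $n=-2,0,2$ | $\psi_6$ |

The last column is read off from (5), since $a-\frac n2=\frac{a-b}2$.

Hence the span of $F(\mathcal C_0)$ is $K$. In particular, $F$ takes values in $K$, and the restriction of $\phi'+\phi_\beta$ to $K$ is the only linear map $\phi:K\to W$ with $f=\phi\circ F$. ∎
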